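\documentclass[amsmath,amssymb,aps,pre,onecolumn]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{True multistability of asymmetrically coupled nonchaotic Rulkov neurons:\\
Five spiking attractors and robust chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pair of identical nonchaotic Rulkov neurons with asymmetric electrical coupling has been reported to be only quasimultistable, with one true attractor and a chaotic pseudo-attractor that orbits eventually leave. We prove that the same neurons are truly multistable. Whenever the two coupling strengths sum to at most one, which includes the reported system, five synchronized spiking attractors coexist, each with a basin of infinite volume. On an open set of asymmetric couplings there is also a true chaotic attractor. It has positive topological entropy, and every nearby orbit has a positive Lyapunov exponent and never synchronizes. The coupling creates this chaos, since every orbit of an isolated neuron except its fixed point has a negative maximal Lyapunov exponent.
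\end{abstract}

\maketitle

\section{Introduction}

The nonchaotic Rulkov map \cite{rulkov} describes a neuron by a fast voltage, a slow variable, and a reset. Its spiking can be understood by balancing the mean voltage of a spike, which jumps when the period changes, against an excitation parameter \cite{rulkov,shilnikov}. Coupling two such neurons produces much richer behavior.

Le \cite{le} simulated two identical regularly spiking neurons with coupling strengths $(g_1,g_2)=(0.05,0.25)$. The chaotic orbits all collapsed to periodic spiking, apparently when the neurons aligned by chance. Le concluded that the system has a single true attractor and called it quasimultistable. Its two basins, and their uncertainty exponent of about $0.037$, were defined by the sign of a finite-time Lyapunov exponent. Later numerical studies extended this picture to other neuron maps \cite{ubiquity,lamb}.

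The proofs of chaos that we know for coupled Rulkov neurons concern the smooth, chaotic version of the map. That neuron has a snap-back repeller \cite{ge}, and Disca \cite{disca} showed that a cross-coupling preserves the resulting chaos. This gives a chaotic invariant set, which need not attract, and it starts from neurons that are already chaotic.

Our aim is to replace quasimultistability by true multistability, keeping the neuron parameters of Ref.~\cite{le} unchanged. We show that the system studied there has at least five attractors. All five have negative exponents, so the sign of an exponent cannot separate them. We then show that, at other asymmetric couplings, they coexist with a true chaotic attractor. To our knowledge, this is the first proof that coupling nonchaotic Rulkov neurons can create one.

The chaotic attractor lies near a border collision \cite{nusse} that is close to a period doubling, a situation studied in Ref.~\cite{meiss}. We establish robust chaos \cite{banerjee} with a trapping region, an expanding cone, and the growth of curves. This strategy goes back to Misiurewicz \cite{misiurewicz} and was developed for border collisions in Refs.~\cite{gs,sg,ghosh}. No simulations are used. The tables are certificates, whose entries can be checked by elementary arithmetic and whose rounding errors are included in the proofs.

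Section~\ref{sec:model} gives the model, the main theorems, and the dynamics of one neuron. Section~\ref{sec:sync} treats the synchronized attractors and their basins. Section~\ref{sec:chaos} constructs the chaotic attractor, and Sec.~\ref{sec:conc} discusses the scope of the results.

\section{The model and dynamics}
\label{sec:model}

For $\{i,j\}=\{1,2\}$, let $C_i=g_i(x_j-x_i)$. The system of Ref.~\cite{le} is
\begin{equation}
x_i'=f(x_i,y_i+C_i),\qquad y_i'=y_i-\mu x_i+\mu(\sigma+C_i),
\end{equation}
where $f(x,y)$ is $\alpha/(1-x)+y$ for $x\le0$, $\alpha+y$ for $0<x<\alpha+y$, and $-1$ otherwise. Throughout,
\begin{equation}
\alpha=4.5,\qquad \sigma=-0.5,\qquad \mu=0.001 .
\end{equation}
Put $u_i=x_i+1$ and $\delta_i=y_i+3.25$. Let $h(u)=2.25u/(2-u)$ for $u\le1$ (the rising branch) and $h(u)=2.25$ for $u>1$ (the plateau). The iteration function $\mathbf F$ becomes
\begin{equation}
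u_i'=h(u_i)+\delta_i+C_i,\qquad \delta_i'=\delta_i+\mu(\tfrac12-u_i+C_i),
\label{eq:map}
\end{equation}
except that $u_i'=0$ (a reset) when $u_i>1$ and $u_i\ge2.25+\delta_i+C_i$.

An attractor is a compact invariant set that is asymptotically stable. The maximal Lyapunov exponent $\lambda_1$ is the growth rate of the product of the Jacobians of the branches in use. Our bounds on it hold for both the upper and the lower limit.

\begin{theorem}\label{th:sync}
Every orbit of an uncoupled neuron, other than its unstable fixed point, spikes forever and has $\lambda_1<0$. For all $g_1,g_2\ge0$ with $g_1+g_2\le1$, the coupled system has attracting synchronized orbits of periods $11$, $12$, $13$, $14$, and $15$. Each has a basin of infinite volume.
\end{theorem}

\begin{theorem}\label{th:chaos}
There is a nonempty open set of couplings, within $10^{-6}$ of $(g_1,g_2)=(0.087979,0.165)$, for which these five orbits coexist with an attractor of positive topological entropy. Every orbit starting in a neighborhood of this attractor has $\lambda_1>0.0019$ and satisfies $|x_1-x_2|>0.1$ at all times.
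\end{theorem}

\subsection{Spiking cycles}

In the rest of this section and in Sec.~\ref{sec:five}, subscripts on $u$ and $\delta$ denote time for a single neuron. A cycle runs from $u_0=0$ to the next reset. Let $n$ be the first index with $u_n>1$. Since $\delta$ decreases when $u>\frac12$, the neuron either resets at once, or moves to $u_{n+1}=2.25+\delta_n$ and then resets. The length $N$ of the cycle is $n+1$ or $n+2$, and
\begin{equation}
\delta_N=\delta_0+\mu(N/2-S),\qquad S=\sum_{k<N}u_k .
\label{eq:balance}
\end{equation}

Along a synchronized orbit, the linearization splits in the usual way \cite{pecora}. Take the sum of the two neurons' variations with weights $g_2,g_1$, and their difference. These obey
\begin{equation}
p_{k+1}=(h'(u_k)-G)p_k+q_k,\qquad q_{k+1}=q_k-\mu(1+G)p_k,
\end{equation}
with $G=0$ and $G=g_1+g_2$, respectively, and with $p_{k+1}=0$ at a reset. Starting from $(p_0,q_0)=(0,1)$, the multiplier of the cycle is $\rho(G)=q_N$.

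\begin{table}[t]
\caption{\label{tab:bounds}Comparison sequences. The columns $t,l,l'$ iterate $u\mapsto h^{-1}(u-\delta)$, where $h^{-1}(w)=2w/(2.25+w)$. The last three columns iterate $u\mapsto h(u)+\delta$. The columns $t,\bar u$ are rounded up at each step, and the other four are rounded down. For $1\le j\le11$, $B_{j-1}\ge h'(t_j)B_j+1$.}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$j$&$t_j$&$B_j$&$l_j$&$l'_j$&$\bar u_j$&$\underline u_j$&$\underline u'_j$\\
$\delta$ used&.01&&.0205&.046&$.01+.0005j$&.015&.04\\ \hline
0&1&284&.9998&.9998&0&0&0\\
1&.6112&121&.6065&.595&.0100&.0150&.040\\
2&.4218&66.4&.4132&.392&.0219&.0320&.085\\
3&.3095&41.5&.2971&.266&.0360&.0515&.139\\
4&.2350&28.0&.2189&.178&.0528&.0744&.208\\
5&.1819&19.8&.1620&.110&.0731&.1019&.301\\
6&.1420&14.4&.1183&&.0979&.1357&.438\\
7&.1109&10.6&.0833&&.1289&.1787&.670\\
8&.0859&7.78&.0543&&.1686&.2357&1.17\\
9&.0653&5.63&.0295&&.2212&.3155&\\
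10&.0480&3.91&&&.2943&.4364&\\
11&.0333&2.5&&&.4033&.6429&\\
12&.0205&2&&&.5839&1.08&\\
13&.0093&&&&.9438&&
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{lemma}\label{le:cycle}
Let $\delta_0\ge0.01$ and $0\le G\le1$. Then $n\le14$, $\delta_k\ge\delta_0$ for $k<n$, and $p_k,q_k>0$ for $1\le k\le n$. Moreover, $-0.89<\rho(G)\le0.999$.
\end{lemma}

\begin{proof}
The first step raises $\delta$ by $\mu/2$, and $\delta$ does not decrease while $u\le\frac12$. Since $h(\frac12)=0.75$ and $h(0.75)=1.35$, at most two values of $u$ lie in $(\frac12,1]$. The first lowers $\delta$ by at most $\mu/2$, so $\delta_k\ge\delta_0$ for $k<n$. Iterating backward gives $u_{n-1-j}\le t_j$ (Table~\ref{tab:bounds}). As $u_1=\delta_0>t_{13}$, we have $n\le14$.

Put $r_k=(1+G)p_k$. For $k<n$, if $0\le r_k\le B$, $B\ge1$, and $0<q_k\le1$, then
\[
0<r_{k+1}\le(h'(u_k)-G)B+1+G\le h'(u_k)B+1 .
\]
Also $r_1\le2$, and if $n=14$ then $r_2\le(1+G)(2.149-G)<2.5$. By induction $r_{n-1-j}\le B_j$, and $q_k$ stays positive for $k\le n$ because $\sum B_j<608$. Next, $r_n\le4.5B_0+1=1279$. If there is a plateau step, then $r_n+r_{n+1}=(1-G)r_n+(1+G)q_n$ lies in $(0,1281]$. Hence $1\le\sum_{k<N}r_k<1890$, and $\rho=1-\mu\sum_{k<N}r_k$ has the stated bounds.
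\end{proof}

Taking $G=0$ shows that $u_k$ and $\delta_k$ increase with $\delta_0$ for $1\le k\le n$.

\subsection{The isolated neuron}

The fixed point $(u,\delta)=(\frac12,-\frac14)$ is repelling, since its characteristic polynomial is $\lambda^2-3\lambda+2.001$. It has no other preimage, since $h(u)+\mu u$ is increasing.

Suppose that another orbit stays in $u\le1$ from some time on. If $u-\frac12$ eventually keeps one sign, then $\delta$ is monotone and bounded. The orbit then converges to the fixed point, which is impossible. Otherwise $u_k\le\frac12<u_{k+1}$ at some late time, and $\tilde u=u-\frac12$ and $\tilde\delta=\delta+\frac14$ are both positive at time $k+1$. Convexity gives $\tilde u'\ge2\tilde u+\tilde\delta$, while $\tilde\delta'=\tilde\delta-\mu\tilde u$. Thus $\tilde\delta\ge-\tilde u/2$ persists, and $\tilde u$ grows by a factor of at least $1.5$ per step. This is again a contradiction, so every other orbit resets infinitely often.

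Now consider any cycle, write $D=10^3\delta$, and let $j$ be the first index with $u_j>\frac12$. The neuron can leave $u\le0$ only when $\delta>0$, so $\delta_j>0$. At most two values of $u$ lie in $(\frac12,1]$, and if there are two, the first is below $8/13$. At most two values exceed $1$, each being at most $2.25+\delta_j$. Hence $D_j$ is the maximum over the cycle, and
\begin{equation}
D_N\ge0.998D_j-4.12 .
\end{equation}
There are three cases.
\begin{enumerate}
\item If $D_0\le10$, then $D_j-D_0\ge4.39$. Otherwise $\delta_k\le0.01+0.0005k$ for $k\le j$, because $u_k\ge0$ when $D_0\ge0$, and $D_k<4.39$ when $D_0<0$. Then $u_k\le\bar u_k$, so $D_j-D_0\ge5.5-\sum_{k\le10}\bar u_k>4.39$ after all. It follows that $D_N\ge D_0+0.24$.
\item If $10\le D_0\le14$, then $\delta_k\le0.0205$ for $k<n$, so $u_{n-i}\ge l_i$. Since $u_1<l_9$, we get $n\ge11$. Monotonicity in $D_0$ gives $D_{11}\ge14.39$, so $D_N>10$.
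\item If $D_0\ge14$, then $D_j\ge14.5$, so $D_N>10$.
\end{enumerate}
Lemma~\ref{le:cycle} therefore applies to all late cycles. A reset leaves only variations in $\delta$, so $\lambda_1\le\frac1{16}\ln0.999<0$. This is the first assertion of Theorem~\ref{th:sync}.

\section{Synchronized attractors and their basins}
\label{sec:sync}

\subsection{Five spiking attractors}
\label{sec:five}

By the last three columns of Table~\ref{tab:bounds}, $n=14$ at $\delta_0=0.01$, $n\le12$ at $\delta_0=0.015$, and $n\le8$ at $\delta_0=0.04$. Continuity and monotonicity give numbers
\[
0.01<d_{13}<d_{12}<\dots<d_8<0.04,\qquad d_{12}<0.015,
\]
such that $u_m=1$ at $\delta_0=d_m$, and $n=m$ on $(d_m,d_{m-1}]$.

Fix $m\in\{9,\dots,13\}$. At $d_{m-1}$ we have $u_m=2.25+\delta_{m-1}>2.25+\delta_m$. So there is a first $d_m^+\in(d_m,d_{m-1})$ at which $u_m=2.25+\delta_m$. On $(d_m,d_m^+)$ the cycle has length $N=m+2$, and
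\[
S=\sum_{k\le m}u_k+2.25+\delta_m
\]
extends continuously to both endpoints.

At $d_m$ we have $S\le\sum_{j<m}t_j+2.3$. This is less than $5.5$ for $m=9$, and less than $6$ for every $m$. Thus $S<N/2$.

At $d_m^+$ we have $h(u_{m-1})\ge2.25-\mu/2$, so $u_{m-1}>0.9998$, and $S>\sum_{k<m}u_k+4.5$. For $m\le12$, the bound $\delta_k\le0.046$ gives $S>\sum l'_j+4.5>7$. For $m=13$, we have $\delta_k\le0.0205$ for $k\le11$ and $u_1,u_2\ge0.01$, which give $S>\sum l_j+4.52>7.5$. Thus $S>N/2$.

Some interior point therefore has $S=N/2$. By Eq.~\eqref{eq:balance}, it starts a periodic orbit with one reset and period $N$. This orbit avoids all branch boundaries. Placing both neurons on it gives a periodic orbit near which $\mathbf F$ is smooth, with multipliers $0$, $0$, $\rho(0)$, and $\rho(g_1+g_2)$. Lemma~\ref{le:cycle} shows that it attracts.

\subsection{Basin classification}

Let $\delta_*$ be the reset value of one of these orbits. For some $\epsilon>0$, its basin contains all states with $u_1=u_2=0$ and $|\delta_i-\delta_*|<\epsilon$. For large $H$, consider the states
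\[
H\le u_i\le1.5H,\qquad |\delta_i+\mu(\tfrac12-u_i+C_i)-\delta_*|<\epsilon\qquad(i=1,2).
\]
Since $|C_i|\le H/2$, both neurons reset, and the image lies in the basin. These states have volume $\epsilon^2H^2$ and lie within distance $O(H)$ of the origin. This completes the proof of Theorem~\ref{th:sync}.

The basin thus fills at least a constant times $\xi^{-2}$ of a large ball of radius $\xi$. In the classification of Sprott and Xiong \cite{sprott}, where this fraction is written $P_0\xi^{-\gamma}$, this forces $\gamma\le2$. None of the five basins is of Class 1 or Class 4.

\section{Geometry of the chaotic attractor}
\label{sec:chaos}

\subsection{A border collision}

Table~\ref{tab:orbit} lists an approximate orbit of period $12$ at
\[
g_1=\bar g_1=0.0879790534,\qquad g_2=0.165 .
\]
Neuron 1 resets from row $10$ and neuron 2 from row $11$, each exceeding its threshold by more than $0.05$. The only branch boundary that the orbit meets is $u_1=1$, in row $9$. There $\mathbf F$ is continuous, but $h'$ jumps from $4.5$ to $0$.

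\begin{table}[t]
\caption{\label{tab:orbit}Equation~\eqref{eq:map} maps each row to the next, and row $11$ to row $0$, with errors of at most $10^{-10}$ in $u_i$ and $10^{-11}$ in $\delta_i$. The bounds $P_k$ are used in the Appendix.}
\begin{ruledtabular}
\begin{tabular}{cllrrc}
$k$&$u_1$&$u_2$&$10^3\delta_1$&$10^3\delta_2$&$P_k$\\ \hline
0&0.1879812294&0&$-22.21968691$&$-0.91445165$&1.38\\
1&0.1946598852&0.0301024512&$-21.92420655$&$-0.38343475$&1.39\\
2&0.2062032987&0.0611513021&$-21.63334404$&0.11361478&1.40\\
3&0.2242506060&0.0950122107&$-21.35230888$&0.57639706&1.43\\
4&0.2514187883&0.1341205981&$-21.08792976$&1.00270918&1.48\\
5&0.2921072996&0.1820883416&$-20.84966833$&1.38794278&1.55\\
6&0.3542969139&0.2449088805&$-20.65145499$&1.72400757&1.67\\
7&0.4541182978&0.3337424760&$-20.51537576$&1.99714771&1.89\\
8&0.6298542029&0.4725221322&$-20.48008461$&2.18326724&2.40\\
9&1&0.7241759245&$-20.62378074$&2.23670490&2.77\\
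10&2.2051094782&1.3248797377&$-21.14804748$&2.05803995&0.33\\
11&0&2.3972959471&$-22.93059874$&1.37839812&0.09
\end{tabular}
\end{ruledtabular}
\end{table}

Use coordinates $z=(u_1,\delta_1,\delta_2)$ on the section $u_2=0$ near row $0$. Let $\psi(z)$ be the value of $u_1-1$ after nine steps. Let $R_+$ be the smooth twelve-step map obtained by always using the plateau formula for neuron 1 at that point.

When $\psi\le0$, the true next value of $u_1$ differs from the plateau value by $4.5\psi/(1-\psi)$. The remaining two steps are affine, so the true return map is
\begin{equation}
R(z)=R_+(z)+\frac{\min(\psi,0)}{1-\psi}\,v,\qquad
v=4.5\begin{pmatrix}g_1g_2-\mu(1+g_1)\\ \mu(g_1g_2-1-g_1)\\ -\mu g_2^2\end{pmatrix}.
\label{eq:return}
\end{equation}
To simplify it, define
\begin{equation}
T=\begin{pmatrix}47.75&30.05&36.97\\-3.68&84.70&-13.98\\-0.97&-12.99&33.62\end{pmatrix},\quad
L=\begin{pmatrix}-1.0295&0&0\\0&0.8576&0.1\\0&-0.0423&0.8333\end{pmatrix},\quad
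V=\begin{pmatrix}2.7358\\-0.6298\\0\end{pmatrix}.
\end{equation}
For $X=(a,b,e)$ we use the norm $\|X\|=\max(|a|,2.5|b|,5|e|)$ and the operator norms it induces.

\begin{lemma}\label{le:nf}
For a nonempty open set of couplings within $10^{-6}$ of $(0.087979,0.165)$, the map $R$ has a fixed point $z_*$ near row $0$ with $\eta=\psi(z_*)>0$ and the following properties. In the coordinates $X=T(z-z_*)/\eta$, it becomes a continuous map $W$ satisfying
\begin{equation}
\|W(X)-LX-V\min(1+a+b,0)\|\le0.006\|X\|\qquad(\|X\|\le2).
\label{eq:nf}
\end{equation}
On this ball, the Jacobians of the branches $\psi>0$ and $\psi\le0$ are within $0.006$ of $L$ and $L+V(1,1,0)$, respectively. The derivative of $\psi/\eta$ is within $0.0007$ of $(1,1,0)$. The open set can be chosen to make $\eta$ arbitrarily small.
\end{lemma}

The proof is in the Appendix. In Eq.~\eqref{eq:nf}, the coordinate $a$ alternates in sign and grows until the orbit crosses the border, where it is folded back. We now show that this motion is both confined and expanding.

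\subsection{Trapping region}

Write $s=1+a$ and $w=\max(0,-s-b)$. Let $K$ be the polytope
\begin{equation}
s\le0.35,\quad s+b\ge-0.15,\quad s-4b\ge-0.65,\quad b\ge-0.08,\quad -0.085\le e\le0.035 .
\end{equation}
On $K$ we have $s\ge-0.25$, $b\le0.25$, $w\le0.15$, and $\|X\|\le1.25$. Equation~\eqref{eq:nf} shows that $W(X)$ has norm below $1.3$ and satisfies $1+a+b>1$. The second step therefore uses the branch $\psi>0$.

Since $\|L\|\le1.03$, the error after two steps has norm at most $0.006(1.03\times1.25+1.3)<0.0156$. Including the rounding of coefficients, $W^2$ is given by
\begin{align}
s''&=1.06s-0.06+2.817w+\epsilon_1, & |\epsilon_1|&\le0.016,\nonumber\\
b''&=0.731b+0.169e+0.540w+\epsilon_2, & |\epsilon_2|&\le0.0065,\label{eq:two}\\
e''&=-0.072b+0.690e-0.027w+\epsilon_3, & |\epsilon_3|&\le0.0035.\nonumber
\end{align}

We check each face of $K$. Direct substitution gives $b''>-0.0794$ and $-0.0843<e''<0.0335$. If $w=0$, then $s''\le0.327$. If $w>0$, then $s=-w-b$, so $s''\le1.757w-1.06b-0.044<0.305$. Next,
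\begin{equation}
s''+b''=1.06(s+b)+3.357w-0.329b+0.169e-0.06+\epsilon_1+\epsilon_2 .
\label{eq:sum}
\end{equation}
Using $b\le(s+b+0.65)/5$ and $0.9942(s+b)+3.357w\ge0$, we get $s''+b''>-0.14$. Finally, $0.657w\ge-0.2632(s+b)$ gives
\[
s''-4b''\ge0.7968(s-4b)-0.676e-0.102>-0.644 .
\]
Thus $W^2(K)\subset\operatorname{int}K$.

Regard $K$ as a subset of the section, and put
\begin{equation}
\mathcal A_0=\bigcap_{k\ge0}\mathbf F^{24k}(K),\qquad
\mathcal A=\bigcup_{j=0}^{23}\mathbf F^j(\mathcal A_0).
\end{equation}
The set $\mathcal A$ is compact and invariant, and $\mathbf F$ is continuous near it. Every state of $\mathbb R^4$ close to $\mathbf F^j(\mathcal A_0)$ lands in $\operatorname{int}K$ after $24-j$ steps, because the last step resets neuron 2. Hence $\mathcal A$ is an attractor of the full four-dimensional system. In Table~\ref{tab:orbit}, $|u_1-u_2|>0.109$, so all orbits starting near $\mathcal A$ satisfy $|x_1-x_2|>0.1$.

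\subsection{Lyapunov exponent and entropy}

Consider the cone of nonzero multiples of the tangent vectors
\begin{equation}
(1,\beta,\tau),\qquad -0.09\le\beta\le0.4,\quad |\tau|\le0.11 .
\end{equation}
These vectors have norm $1$. At points of $K$ with $\psi>0$ and $\psi\le0$, the Jacobian of $W^2$ is approximated, respectively, by
\[
\begin{pmatrix}1.06&0&0\\0&0.731&0.169\\0&-0.072&0.690\end{pmatrix},\qquad
\begin{pmatrix}-1.757&-2.817&0\\-0.540&0.191&0.169\\0.027&-0.045&0.690\end{pmatrix}.
\]
By Lemma~\ref{le:nf} and $\|L+V(1,1,0)\|\le2.81$, the componentwise errors on these vectors are at most $(0.013,0.006,0.003)$ and $(0.024,0.010,0.006)$. The image $(c_1,c_2,c_3)$ therefore satisfies
\begin{equation}
\begin{array}{llll}
\psi>0: & 1.047\le c_1\le1.073,\quad & -0.091\le c_2\le0.317,\quad & |c_3|\le0.108,\\
\psi\le0: & 1.479\le -c_1\le2.908,\quad & 0.435\le -c_2\le0.586,\quad & |c_3|\le0.113 .
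\end{array}
\label{eq:cone}
\end{equation}
In both cases it lies in the interior of the cone. Every orbit starting in $K$ thus has
\begin{equation}
\lambda_1\ge\tfrac1{24}\ln1.047>0.0019 .
\end{equation}
For a state near $\mathbf F^j(X)$ with $X\in\mathcal A_0$, use the tangent vector obtained by transporting $(1,0,0)$ from $X$ for $j$ steps. By continuity of each branch, it enters the cone after $24-j$ further steps. The bound therefore holds throughout a neighborhood of $\mathcal A$.

It remains to show that folding does not cancel this expansion. Call a smooth curve in $K$ admissible if it is tangent to the cone, and call the length of its projection to the $a$ axis its width. The function $\psi$ is strictly monotone along such a curve, so the border $\psi=0$ cuts it at most once. An uncut curve maps to an admissible curve at least $1.047$ times as wide.

At a border point in $K$ we have $|s+b|<0.001$. Equation~\eqref{eq:sum} then gives $s''+b''<-0.002$, so $\psi/\eta<-0.001$ at the image. Hence there is $\epsilon_0>0$ such that any cut curve of width below $\epsilon_0$ maps entirely into $\psi<0$. Apply $W^2$ twice to the two pieces of such a curve.
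\begin{enumerate}
\item The piece in $\psi>0$ widens by at least $1.047\times1.479>1.548$.
\item The other piece first widens by at least $1.479$ and acquires $\beta>0.14$, by Eq.~\eqref{eq:cone}. It then widens by at least $1.757+2.817\times0.14-0.024>2.12$, for a total factor above $3.13$.
\end{enumerate}
Since $1/1.548+1/3.13<0.97$, one resulting curve is at least $1.03$ times as wide as the original.

Every admissible curve consequently has a subcurve whose image under some iterate is admissible and has width $\epsilon_0$. This proves sensitive dependence on $K$. For curves of width $\epsilon_0/3$, the number of iterates of $W^2$ needed is at most some fixed $N_0$. Repeatedly choosing either outer third of a curve of width $\epsilon_0$ produces $2^k$ orbits, any two of which separate by $\epsilon_0/3$ within $kN_0$ iterates. So $W^2$ has entropy at least $(\ln2)/N_0$ on $K$.

The entropy of a continuous map of a compact metric space equals its entropy on the intersection of its forward images \cite{walters}. Here that intersection is $\mathcal A_0$. Since $g_1+g_2<1$, the five orbits of Theorem~\ref{th:sync} are also present, and Theorem~\ref{th:chaos} follows.

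\section{Conclusions}
\label{sec:conc}

The system of Ref.~\cite{le} is truly multistable, with at least five attractors whose basins have infinite volume. The same five rhythms attract for every coupling with $g_1+g_2\le1$. On an open set of asymmetric couplings, these individually nonchaotic neurons also have a chaotic attractor, so synchronization by chance is not inevitable for them.

The chaotic attractor is a small modulation of the voltages in a twelve-step rhythm. It is not the spiking-bursting pseudo-attractor seen at $(0.05,0.25)$, and we do not claim permanent chaos at that coupling. We have not proved that it is transitive, and we have not estimated the size of the open set of couplings.

Our results give no value for an uncertainty exponent. They do show that the system of Ref.~\cite{le} has boundaries between true basins, defined without a cutoff time. Finding the dimension of these boundaries is a natural next problem.

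\appendix

\section{Error estimates for the return map}

We prove Lemma~\ref{le:nf}. A dot denotes a variation. The linearization of the steps of $R_+$ is
\begin{gather}
\dot u_i'=\kappa_i\dot u_i+\dot\delta_i+\dot C_i,\qquad
\dot\delta_i'=\dot\delta_i+\mu(\dot C_i-\dot u_i),\label{eq:lin}\\
\dot C_1=g_1(\dot u_2-\dot u_1)+\dot g_1(u_2-u_1),\qquad
\dot C_2=g_2(\dot u_1-\dot u_2).\nonumber
\end{gather}
Here $\kappa_i=4.5/(2-u_i)^2$ on the rising branch, $\kappa_i=0$ on the plateau, and $\dot u_i'=0$ at a reset. Table~\ref{tab:lin} gives the solutions along Table~\ref{tab:orbit}.

\begin{table}[h]
\caption{\label{tab:lin}Solutions of Eq.~\eqref{eq:lin} for a unit initial variation of the quantity heading each column. Errors are at most one unit in the last place.}
\begin{ruledtabular}
\begin{tabular}{ccrrrr}
$k$&&$u_1$&$\delta_1$&$\delta_2$&$g_1$\\ \hline
9&$\dot u_1$&44.069&114.749&22.986&$-17.695$\\
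&$\dot u_2$&17.937&37.622&36.955&$-6.002$\\
&$\dot\delta_1$&$-0.05143$&0.87870&$-0.01514$&0.01776\\
&$\dot\delta_2$&$-0.01501$&$-0.02123$&0.93712&0.00361\\ \hline
12&$\dot u_1$&$-0.9094$&$-1.0102$&$-1.3960$&2.7108\\
&$\dot\delta_1$&$-0.09132$&0.77208&$-0.03072$&0.03554\\
&$\dot\delta_2$&$-0.08096$&$-0.15944$&0.79872&0.02567
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Propagation of errors}

Let $m=\max|\dot u_i|$ and $n=\max|\dot\delta_i|$. Without forcing, step $k$ acts on $(m,n)$ by at most
\[
Q_k=\begin{pmatrix}P_k&1\\0.00133&1\end{pmatrix},
\]
where for $k=11$ we use that $\dot u_1=0$ after the reset. Multiplying these matrices gives
\begin{equation}
\begin{aligned}
m_9&\le68m_0+154n_0, & \textstyle\sum_{k\le9}m_k&\le136m_0+297n_0,\\
m_{12}&\le6.1m_0+15n_0, & n_{12}&\le0.52m_0+2.2n_0 .
\end{aligned}
\label{eq:maj}
\end{equation}
A forcing of at most $f$ per step in the $u_i$, and at most $f'$ in total in the $\delta_i$, is covered by adding $f+f'$ to $n_0$.

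Let $\zeta\in\mathbb R^4$ be the displacement of $(z,g_1)$ from row $0$ and $\bar g_1$, with $|\zeta|_\infty\le r=1.5\times10^{-7}$. The difference between its orbit and Table~\ref{tab:orbit} obeys Eq.~\eqref{eq:lin} exactly, once we use secant slopes and the displaced $g_1$ and add the errors of the table as forcing. The factor multiplying $\dot g_1$ keeps its tabulated value.

The table errors add $2.2\times10^{-10}$ to $n_0$. The term in $\dot g_1$ adds at most $0.3r$, apart from its contribution at the last step, which passes through no further matrix. Let $\bar m_k$ be the bounds obtained from $(m_0,n_0)=(r,1.302r)$. For $k\le9$ they are below $4.1\times10^{-5}$, so by induction the secant slopes remain below $P_k$.

On the rising branch, $h''/h'=2/(2-u)<1.6$ at all relevant points. The change in the $k$th step matrix is therefore bounded by $\theta_kQ_k$, where $\theta_k=1.6\bar m_k+2r/P_k$ and the first term is omitted for $k\ge10$. By Eq.~\eqref{eq:maj},
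\begin{equation}
\prod_k(1+\theta_k)-1<\Theta=1.5\times10^{-4}.
\end{equation}
Expanding the matrix products shows that they change by at most $\Theta$ times the bounds in Eq.~\eqref{eq:maj}. This holds for both secant and tangent slopes.

\subsection{The fixed point}

We use an approximate inverse, as in Ref.~\cite{krawczyk}. For $0<\eta\le10^{-8}$, let $\Phi(\zeta)=(R_+(z)-z,\ \psi(z)-\eta)$. Form a $4\times4$ matrix $A$ from the last three rows of Table~\ref{tab:lin} followed by its first row, subtracting $1$ from the first three diagonal entries. Adding the table errors, the $\Theta$ terms, the rounding of $A$, and $\eta$, we obtain
\[
|\Phi(\zeta)-A\zeta|\le(4\times10^{-9},\ 5.7\times10^{-10},\ 5.7\times10^{-10},\ 5.1\times10^{-8})
\]
componentwise. The matrix
\[
Y=\begin{pmatrix}
0.036&-190.06&-17.02&-0.40084\\
0.050&52.78&5.49&0.12162\\
-0.002&21.48&-4.00&0.03709\\
0.412&-103.14&-12.00&-0.21791
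\end{pmatrix}
\]
satisfies $\|I-YA\|_\infty<0.01$, so it is invertible, and
\[
|\zeta-Y\Phi(\zeta)|_\infty\le0.01r+1.4\times10^{-7}<r .
\]
Brouwer's theorem gives a zero of $\Phi$. This is a coupling $g_1$ together with a fixed point $z_*$ satisfying $\psi(z_*)=\eta$.

\subsection{The rescaled map}

Let $M$ be the $3\times3$ block of Table~\ref{tab:lin} at $k=12$, omitting the last column. Every entry of $TM-LT$ has modulus below $0.008$, and every entry of $Tv-V$ has modulus below $5\times10^{-5}$. To within $10^{-5}$ in each entry,
\[
T^{-1}=\begin{pmatrix}0.01957&-0.01094&-0.02607\\0.00101&0.01205&0.00390\\0.00095&0.00434&0.03050\end{pmatrix}.
\]
So for $\|X\|\le1$, the vector $T^{-1}X$ has $m_0\le0.03$ and $n_0\le0.009$. The $\Theta$ estimate and the rounding errors now give, at $z_*$,
\begin{align*}
|(DR_+-M)T^{-1}X|&\le(53,\ 5.8,\ 5.8)\times10^{-6},\\
|(T\,DR_+T^{-1}-L)X|&\le(3.31,\ 1.16,\ 0.71)\times10^{-3},\\
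|D\psi\,T^{-1}X-a-b|&\le6.4\times10^{-4}.
\end{align*}
Insert these into Eq.~\eqref{eq:return}, using $|\min(1+a+b,0)|\le1.4\|X\|$. With $R_+$, $\psi$, and $\psi/(1-\psi)$ replaced by their linearizations, this gives the estimates of Lemma~\ref{le:nf} with constants $0.0052$ and $0.00064$, up to $O(\eta)$.

The second derivatives of $R_+$ and $\psi$ are bounded independently of $\eta$. After rescaling, the omitted terms are $O(\eta)\|X\|$ on $\|X\|\le2$, and their derivatives on each branch are $O(\eta)$. For small $\eta$, the stated constants $0.006$ and $0.0007$ therefore hold with room to spare.

Finally, $\|(I-L)^{-1}\|<9$, so $1$ is not an eigenvalue of $DR_+(z_*)$. By the implicit function theorem, $z_*$ and $\eta=\psi(z_*)$ vary continuously with $(g_1,g_2)$. All the estimates persist on an open set of couplings, which proves the lemma.

\end{document}
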